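\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\sti}{\Pi^0_2\textsf{-}\mathsf{TI}^\star}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\bv}{\mathsf{BV}}
\newcommand{\isig}{\mathsf{I\Sigma}^0}
\newcommand{\bsig}{\mathsf{B\Sigma}^0}
\newcommand{\dil}{\mathsf{Dil}}
\newcommand{\var}{\operatorname{var}}

\title[Dilators and Ramsey's theorem]{Dilators and Ramsey's theorem:\\ conservativity and an exact threshold}
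\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\wkl+\rt^2_2$ is conservative over $\rca$ for statements of the form ``$D$ is a dilator''. This remains true when any level of arithmetical induction or collection is added on both sides. We also show that slow transfinite $\Pi^0_2$-induction is equivalent to a single dilator and is strictly weaker than arithmetical comprehension. Over $\omega$-models, the thin set theorem $\rt^n_{<\infty,\ell}$ yields no new dilators precisely when $\ell$ is at least the $n$-th little Schr\"oder number. These results answer the questions from A.~Freund's paper \emph{Dilators and the reverse mathematics zoo}.
\end{abstract}

\keywords{Reverse Mathematics, Dilator, Ramsey's Theorem, Thin Set Theorem}
\subjclass[2020]{03B30, 05D10, 03F15, 03F35}

\maketitle

\section{Introduction}

Fix an enumeration $q_0,q_1,\ldots$ of the rationals. For a linear order $\alpha$, let $D_{\mathbb Q}(\alpha)$ consist of the order embeddings
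\begin{equation*}
t:\{q_0,\ldots,q_{n-1}\}\to\alpha\qquad\text{with }n\in\mathbb N.
\end{equation*}
We compare them lexicographically as sequences $\langle t(q_0),\ldots,t(q_{n-1})\rangle$, where proper initial segments count as smaller. This defines a predilator in the sense of J.-Y.~Girard~\cite{girard-pi2}. If $\alpha$ is a well order, an infinite descending sequence in $D_{\mathbb Q}(\alpha)$ would converge pointwise to an embedding of $\mathbb Q$ into $\alpha$. So $D_{\mathbb Q}$ preserves well-foundedness, i.\,e., it is a dilator. We write $\dil(D)$ for the statement that $D$ is a dilator.

With any linear order $L=(\mathbb N,\leq_L)$ in place of $\mathbb Q$, one obtains the predilators $D_L$ of A.~Freund~\cite{freund-zoo}. The negative integers yield $\alpha\mapsto 2^\alpha$, and the statement that this is a dilator is equivalent to $\aca$ over $\rca$~\cite{girard87,hirst94}.

Over $\aca$, every $\Pi^1_2$-statement can be put in the form $\dil(D)$. Freund~\cite{freund-zoo} showed that the picture is very different for weaker theories. He writes $\mathsf T\vDash_\omega\varphi$ if $\varphi$ holds in all $\omega$-models of $\mathsf T$ that contain its parameters and some fixed set. His principle $\sti$ of slow transfinite induction asserts $\Pi^0_2$-induction along each linear order $\gamma$ for which $2^\gamma$ is well-founded. He proves that every dilator satisfies $\rca\vDash_\omega\dil(D)$ or $\rca\vDash_\omega\dil(D)\to\sti$. His main result \cite[Theorem~1.7]{freund-zoo} concerns sentences $\varphi$ with
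\begin{equation*}
\wkl+\rt^2_2+\mathsf{PA}\vdash\varphi\qquad\text{and}\qquad\rca\nvDash_\omega\varphi,
\end{equation*}
where $\mathsf{PA}$ is arithmetical induction with set parameters. It says that no such $\varphi$ is equivalent to $\dil(D)$ over $\rca+\mathsf{PA}$, for any computable dilator $D$. Question~4.6(c) of~\cite{freund-zoo} asks whether this can be strengthened to a conservativity result. We show that it can, at every level of induction.

\begin{theorem}\label{thm:main}
Let $\mathsf I$ be $\mathsf{PA}$ or one of the schemas $\isig_n$ and $\bsig_n$ with $n\geq1$. For any computable predilator $D$, we have
\begin{equation*}
\wkl+\rt^2_2+\mathsf I\vdash\dil(D)\qquad\Rightarrow\qquad\rca+\mathsf I\vdash\dil(D).
\end{equation*}
If $\mathsf I$ entails $\isig_2$, conservativity extends to all sentences $\forall D\,(\psi(D)\to\dil(D))$ with $\psi\in\Sigma^1_1$. If $\mathsf I$ entails $\bsig_3$, one can also replace $\rt^2_2$ by $\rt^2_{<\infty}$.
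\end{theorem}

Freund's hypothesis $\rca\nvDash_\omega\varphi$ can thus be weakened to mere unprovability, which is clearly necessary.

\begin{corollary}
Assume that $\varphi$ is provable in $\wkl+\rt^2_2+\mathsf I$ but not in $\rca+\mathsf I$. Then $\rca+\mathsf I\nvdash\varphi\leftrightarrow\dil(D)$ holds for every computable predilator $D$.
\end{corollary}

The proof rests on a characterization of $\sti$ by a familiar fact from analysis.

\begin{definition}
The principle $\bv$ says that every Cauchy sequence $(a_i)$ in a metric space (given without a rate) has a subsequence of bounded variation, i.\,e., one for which the partial sums of $\sum_nd(a_{x_n},a_{x_{n+1}})$ are bounded.
\end{definition}

In Section~\ref{sect:dichot} we define a $\Pi^1_1$-property of predilators, called tameness. Provably in $\rca$, any tame predilator is a dilator. The following shows exactly when the converse fails. It answers Questions~3.15 and~4.6(b) of~\cite{freund-zoo}.

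\begin{theorem}\label{thm:equiv}
The following are equivalent over $\rca$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item The principle $\sti$ holds.
\item We have $\isig_2$ and $\bv$.
\item The predilator $D_{\mathbb Q}$ is a dilator.
\item There is a linear order $L=(\mathbb N,\leq_L)$ such that $D_L$ is a dilator.
\item There is a dilator that is not tame.
\end{enumerate}
These statements are $\Pi^1_1$-conservative over $\rca+\isig_2$. They hold in an $\omega$-model of low sets and are thus strictly weaker than $\aca$.
\end{theorem}

So $D_{\mathbb Q}$ is the weakest dilator that is non-trivial over $\omega$-models. In Theorem~\ref{thm:trichot} we also determine which dilators entail $\aca$ on a cone of $\omega$-models.

One may expect that Theorem~\ref{thm:main} extends to all Ramsey-type principles that do not entail $\aca$. This is false, and for the thin set theorems we can locate the exact boundary. The principle $\rt^n_{k,\ell}$ says that each colouring of $[\mathbb N]^n$ with $k$ colours takes at most $\ell$ values on $[H]^n$ for some infinite $H$. We write $\rt^n_{<\infty,\ell}$ for $\forall k\,\rt^n_{k,\ell}$. The little Schr\"oder number $s_n$ counts the plane trees with $n$ leaves in which each inner node has at least two children. The sequence begins with $s_1,\ldots,s_5=1,1,3,11,45$.

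\begin{theorem}\label{thm:threshold}
\textup{(a)} Let $\mathsf T$ be the extension of $\wkl$ by all principles $\rt^n_{<\infty,s_n}$. Then $\mathsf T\nvDash_\omega\sti$. Any predilator $D$ with $\mathsf T\vDash_\omega\dil(D)$ is a dilator in every $\omega$-model of $\rca$ that contains it.

\textup{(b)} For $1\leq\ell<s_n$ we have $\rca+\isig_2+\rt^n_{\ell+1,\ell}\vdash\dil(D_{\mathbb Q})$, even though $\rca\nvDash_\omega\dil(D_{\mathbb Q})$.
\end{theorem}

Since $s_2=1$, part~(a) answers Question~4.6(a) of~\cite{freund-zoo}. For comparison, P.~Cholak and L.~Patey~\cite{cholak-patey} have shown that the threshold for cone avoidance is given by the Catalan numbers $1,1,2,5,14,\ldots$, which count binary trees. In particular, $\rt^3_{3,2}$ yields a new dilator but does not entail $\aca$ (the latter is due to W.~Wang~\cite{wang}).

Let us discuss related work. Freund and P.~Uftring~\cite{freund-uftring} have proved that $\wkl$ is conservative over $\rca$ for arbitrary well-ordering principles. L.~Ko{\l}odziejczyk and K.~Yokoyama \cite[Corollary~3.4]{kolodziejczyk-yokoyama} treat $\rt^2_2$ and transformations of ordinals below $\omega^\omega$. Well-ordering principles over $\rca$ itself are studied in the recent work \cite{afp,bcdf}. We claim no novelty for the case of Theorem~\ref{thm:main} without $\isig_2$, which follows quickly from a theorem of Patey and Yokoyama~\cite{patey-yokoyama}. As noted in~\cite{freund-zoo}, all but the simplest dilators rely on $\isig_2$.

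The $\Pi^1_1$-conservativity of $\rt^2_2$ over $\isig_2$ and of $\rt^2_{<\infty}$ over $\bsig_3$ is due to Cholak, C.~Jockusch and T.~Slaman~\cite{CJS} and to Slaman and Yokoyama~\cite{slaman-yokoyama}, respectively. We use the first-jump control of~\cite{CJS}, formalized much as in \cite{ikari-yokoyama,houerou-patey-yokoyama}. The new ingredient is a preservation property that keeps $\bv$ false. Its proof uses finite groupings in the spirit of~\cite{patey-yokoyama}. The induction behind Theorem~\ref{thm:threshold}(a) follows the scheme of~\cite{wang}. Two questions that we leave open are stated at the end of the paper.

\section{Preliminaries}\label{sect:prelim}

We refer to~\cite{simpson09} for reverse mathematics and to \cite[Section~2]{freund-zoo} for the coding of predilators. A coded predilator and its extension to all linear orders are denoted by the same letter. The product $\beta\cdot\alpha$ has elements $\beta\cdot x+y$, which are compared first by $x\in\alpha$ and then by $y\in\beta$. In $\rca$, sums and products of two well orders are well orders.

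The trace elements of a predilator $D$ will be called \emph{constructors}. Each constructor $\sigma$ has an arity $|\sigma|$ and a permutation $\pi_\sigma$ of $\{0,\ldots,|\sigma|-1\}$. A tuple $y_0,\ldots,y_{m-1}$ with $m\leq|\sigma|$ from a linear order \emph{fits} $\sigma$ if $y_u<y_v$ is equivalent to $\pi_\sigma(u)<\pi_\sigma(v)$. An element or \emph{term} $t\in D(\alpha)$ is given by a constructor $\sigma$ and arguments $t[0],\ldots,t[|\sigma|-1]\in\alpha$ that fit $\sigma$. (For $t=(\sigma,a)$, the argument $t[u]$ is denoted by $a^\sigma_u$ in~\cite{freund-zoo}.) The following is due to Girard. For the metatheory, see Proposition~2.7, Theorem~2.11 and Lemma~2.12 of~\cite{freund-zoo}.

\begin{proposition}[$\rca$]
For each predilator there is a symmetric function $p$ on pairs of constructors, with $p(\sigma,\tau)\leq\min(|\sigma|,|\tau|)$ and $p(\sigma,\sigma)=|\sigma|$, such that the following holds:
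\begin{enumerate}[label=\textup{(G\arabic*)}]
\item A tuple of length at most $p(\sigma,\tau)$ fits $\sigma$ precisely if it fits $\tau$.
\item Let $t,t'\in D(\alpha)$ have constructors $\sigma,\tau$. If there is a $u<p(\sigma,\tau)$ with $t[u]\neq t'[u]$, then $t<t'$ is equivalent to $t[u]<t'[u]$ for the least such $u$. Otherwise, the truth value of $t<t'$ depends on $\sigma$ and $\tau$ only.
\item We have $p(\rho,\tau)\geq\min(p(\rho,\sigma),p(\sigma,\tau))$.
\end{enumerate}
\end{proposition}

The next observation lets us prescribe some arguments and ignore the others.

\begin{lemma}[$\rca$]\label{lem:pad}
From a tuple $y_0,\ldots,y_{m-1}\in\beta$ that fits $\sigma$, we can compute a term $t\in D(\omega\cdot(1+\beta))$ with constructor $\sigma$ and $t[u]=\omega\cdot(1+y_u)$ for $u<m$.
\end{lemma}
\begin{proof}
For $u\geq m$, choose $v<m$ such that $\pi_\sigma(v)$ is as large as possible below $\pi_\sigma(u)$, and put $t[u]=\omega\cdot(1+y_v)+\pi_\sigma(u)$. If there is no such $v$, put $t[u]=\omega\cdot0+\pi_\sigma(u)$.
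\end{proof}

A $\Delta^0_2$-embedding is given by a sequence of functions that converges pointwise to an order embedding. Given $\isig_2$, the limit lemma holds, convergence is uniform on finite sets, and the $\Delta^0_2$-functions are closed under primitive recursion. We quote the following from \cite[Lemmas~3.8 and~4.1]{freund-zoo}. Part~(a) is due to Uftring~\cite{uftring-etr}.

\begin{lemma}[$\rca$]\label{lem:quoted}
\textup{(a)} If the lexicographic power $(1+\beta)^n$ is well-founded for every well order $\beta$, then $\Pi^0_2$-induction holds along the finite order $n$.

\textup{(b)} The principle $\sti$ entails $\isig_2$. Given $\isig_2$, it is equivalent to the statement that $2^\gamma$ is ill-founded whenever $\gamma$ has a descending $\Delta^0_2$-sequence.
\end{lemma}

Our conservativity proofs use a standard shift by one jump. For $\mathsf I=\isig_n$ with $n\geq2$ or $\mathsf I=\bsig_n$ with $n\geq3$, let $\mathsf I^-$ be the corresponding schema with index $n-1$. For $\mathsf I=\mathsf{PA}$, put $\mathsf I^-=\mathsf{PA}$.

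\begin{lemma}\label{lem:transfer}
Let $\mathsf I$ be one of these schemas, and let $\rca+\mathsf I+\exists Z\,\theta(Z)$ be consistent, where $\theta$ is arithmetical. Then there is a countable model $\mathcal P\vDash\wkl+\mathsf I^-$ that contains a set $Z$ with $\theta(Z)$ as well as its jump $Z'$. Any Turing ideal of $\mathcal P$ whose members have their jumps in $\mathcal P$ is a model of $\rca+\mathsf I$.
\end{lemma}
\begin{proof}
In a model of $\rca+\mathsf I+\theta(Z)$, the $\Delta^0_2(Z)$-definable sets form a model of $\rca+\mathsf I^-$ that contains $Z'$. Now $\wkl+\mathsf I^-$ is $\Pi^1_1$-conservative over $\rca+\mathsf I^-$, by results of L.~Harrington (see~\cite{simpson09}) and of \cite{clote-hajek-paris,hajek93}. This yields $\mathcal P$. The last claim holds because $\Sigma^0_{n+1}(Y)$-formulas are $\Sigma^0_n(Y')$ in $\mathcal P$, for $n\geq1$.
\end{proof}

\section{A dichotomy result over recursive comprehension}\label{sect:dichot}

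In this section, we turn Freund's dichotomy for $\omega$-models into a theorem of $\rca$. To achieve this, we replace his threads by approximations that exist in the base theory. A \emph{gauge} is a function $h:\mathbb N\to\mathbb N$ such that, for each $n$, we have $h(i)\geq n$ for almost all $i$.

\begin{definition}
A \emph{ray} of a predilator $D$ is a sequence $\sigma_0,\sigma_1,\ldots$ of constructors such that $i\mapsto p(\sigma_i,\sigma_{i+1})$ is a gauge. Its \emph{limit} is the $\Delta^0_2$-definable linear order $L$ on $\mathbb N$ in which $u<_Lv$ holds when we have $\pi_{\sigma_i}(u)<\pi_{\sigma_i}(v)$ for almost all $i$ (see~(G1)). We call $D$ \emph{tame} if we have the following:
\begin{enumerate}[label=(T\arabic*)]
\item The order $D(\omega^2)$ is well-founded.
\item For each constructor $\sigma$, we have $\Pi^0_2$-induction along the finite order $|\sigma|$.
\item There is no ray of $D$.
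\end{enumerate}
\end{definition}

Note that tameness is a $\Pi^1_1$-property. The following refines the analysis in the proof of \cite[Theorem~3.6]{freund-zoo}.

\begin{lemma}[$\rca$]\label{lem:ray}
Assume that $D$ satisfies \textup{(T1)} and \textup{(T2)}. If $\alpha$ is a well order and $t_0>t_1>\ldots$ descends in $D(\alpha)$, then the constructors $\sigma_i$ of the $t_i$ form a ray, and its limit has a $\Delta^0_2$-embedding into $\alpha$.
\end{lemma}
\begin{proof}
Put $p_i=p(\sigma_i,\sigma_{i+1})$. Let $r_i$ be the least $u<p_i$ with $t_i[u]\neq t_{i+1}[u]$, and set $r_i=p_i$ if there is none. Consider the $\Sigma^0_2$-class $\mathcal C$ of all $u$ such that $r_i\geq u$ holds for almost all $i$.

We first show that $\mathcal C$ is closed under successors. Otherwise we may assume that $r_i\geq u$ holds for all $i$, with equality for infinitely many. If almost all $i$ satisfy $p_i>u$, then (G2) shows that $t_i[u]$ is eventually non-increasing and decreases infinitely often. This is impossible in $\alpha$.

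So the set $J=\{i\mid p_i=u\}$ is infinite. Let $i<j$ be consecutive elements of $J$. If $i+1<j$, then (G3) and induction yield $p(\sigma_{i+1},\sigma_j)>u$. By (G3) again, $p_i=u$ forces $p(\sigma_i,\sigma_j)\leq u$. The latter is trivial for $i+1=j$. All our terms have the same first $u$ arguments, so that $t_i>t_j$ is decided by the constructors alone. Pick $y_0,\ldots,y_{u-1}<u$ that are ordered like these common arguments. Lemma~\ref{lem:pad} yields terms $t_i'\in D(\omega\cdot(1+u))$ with constructors $\sigma_i$ that again share their first $u$ arguments. By (G2), they descend along $J$, against~(T1).

Now assume that there is a $c\notin\mathcal C$. We may assume $c\leq r_i\leq|\sigma_i|$ for some $i$. Indeed, if all $r_i$ lie below $c$, their maximum cannot lie in $\mathcal C$, since its successor does not. By (T2), we can prove $c-k\notin\mathcal C$ by induction on $k<c$. This yields $1\notin\mathcal C$, which contradicts $0\in\mathcal C$.

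Hence $i\mapsto r_i$ is a gauge. Due to $r_i\leq p_i$ we have a ray, and $u\mapsto\lim_it_i[u]$ embeds its limit into $\alpha$.
\end{proof}

Conversely, a ray of a dilator turns $\Delta^0_2$-embeddings into descending sequences.

\begin{proposition}[$\rca+\isig_2$]\label{prop:key}
Assume that the dilator $D$ has a ray with limit $L$. If $L$ has a $\Delta^0_2$-embedding into a linear order $\beta$, then $\beta$ is ill-founded.
\end{proposition}
\begin{proof}
Let $(\sigma_i)$ be the ray, and let the functions $E_i:\mathbb N\to\beta$ converge to the embedding. Write $m_i$ for the largest $m\leq|\sigma_i|$ such that $E_i(0),\ldots,E_i(m-1)$ fits $\sigma_i$. Let $h(i)$ be the largest
\begin{equation*}
n\leq\min(p(\sigma_i,\sigma_{i+1}),m_i,m_{i+1})
\end{equation*}
such that $E_i$ and $E_{i+1}$ agree below $n$. Then $h$ is a gauge. By dropping finitely many indices, we may assume that it is positive. Consider the set
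\begin{equation*}
A=\{(u,j)\mid j=0\text{ or }h(j-1)\leq u+1\}.
\end{equation*}
We put $(u,j)<(u',j')$ if either $u<u'$, or $u=u'$ and $j>j'$. Each $u$ occurs in finitely many pairs only, so $A$ is a well order.

Let $j_i(u)$ be the largest $j\leq i$ with $(u,j)\in A$. The elements
\begin{equation*}
y_i(u)=A\cdot E_i(u)+(u,j_i(u))\in A\cdot\beta\qquad\text{for }u<m_i
\end{equation*}
fit $\sigma_i$. By Lemma~\ref{lem:pad}, they determine a term $t_i\in D(\omega\cdot(1+A\cdot\beta))$. For $u<h(i)-1$ we have $y_{i+1}(u)=y_i(u)$. For $u=h(i)-1$ we have $E_{i+1}(u)=E_i(u)$ and $j_{i+1}(u)=i+1>j_i(u)$, which yields $y_{i+1}(u)<y_i(u)$. Thus (G2) gives $t_{i+1}<t_i$. Since $D$ is a dilator, $\omega\cdot(1+A\cdot\beta)$ is ill-founded. The same must then hold for $\beta$.
\end{proof}

We can now establish the promised dichotomy.

\begin{theorem}[$\rca$]\label{thm:dichot}
Every tame predilator is a dilator. If some dilator is not tame, then $\sti$ holds.
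\end{theorem}
\begin{proof}
The first claim follows from Lemma~\ref{lem:ray}. Now let $D$ be a dilator. It clearly satisfies~(T1). For a constructor $\sigma$ of arity $n$, we can embed $(1+\beta)^n$ into $D((1+\beta)\cdot n)$ by sending $\langle y_0,\ldots,y_{n-1}\rangle$ to the term with constructor $\sigma$ and arguments $(1+\beta)\cdot\pi_\sigma(u)+y_u$. So (T2) holds by Lemma~\ref{lem:quoted}(a).

If $D$ is not tame, it must thus have a ray, say with limit $L$. As the arities on a ray are unbounded, (T2) yields $\Pi^0_2$-induction and hence $\isig_2$. To apply Lemma~\ref{lem:quoted}(b), consider a descending $\Delta^0_2$-sequence $g$ in a linear order $\gamma$. As in the proof of \cite[Proposition~3.9]{freund-zoo}, we define $E:\mathbb N\to2^\gamma$ by the recursion
\begin{equation*}
E(u)=E(v)+2^{g(u)},
\end{equation*}
where $v$ is $L$-maximal with $v<u$ and $v<_Lu$. If there is no such $v$, we put $E(u)=2^{g(u)}$. All exponents in $E(0),\ldots,E(u-1)$ exceed $g(u)$. Among these values, $E(u)$ thus lies directly above $E(v)$, or below all of them when $v$ does not exist. So $E$ is a $\Delta^0_2$-embedding of $L$. By the previous proposition, $2^\gamma$ is ill-founded.
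\end{proof}

\section{On slow transfinite induction}\label{sect:sti}

We now prove Theorem~\ref{thm:equiv} and determine which dilators entail $\aca$. For a gauge $h$ and numbers $x<y$, put
\begin{equation*}
h(x,y)=\min\{h(i)\mid x\leq i<y\}\qquad\text{and}\qquad d_h(x,y)=3^{-h(x,y)}.
\end{equation*}
This defines an ultrametric on $\mathbb N$. For a finite or infinite set $X=\{x_0<x_1<\ldots\}$, we write $\var_h(X)=\sum_nd_h(x_n,x_{n+1})$. Bounds on this sum always refer to its partial sums. If $\var_h(X)$ is bounded, $\Sigma^0_1$-induction shows that some tail of $X$ has variation at most $1/2$.

\begin{lemma}[$\rca$]\label{lem:gauge}
The principle $\bv$ holds precisely if each gauge $h$ admits an infinite set $X$ such that $\var_h(X)$ is bounded.
\end{lemma}
\begin{proof}
For the forward direction, note that $0,1,2,\ldots$ is a Cauchy sequence with respect to $d_h$.

Now let $(a_i)$ be any Cauchy sequence. Choose decidable relations $R_e(j,k)$ that follow from $d(a_j,a_k)\leq3^{-e-1}$ and imply $d(a_j,a_k)\leq3^{-e}$. Put $m_0(e)=0$. Set $m_{i+1}(e)=m_i(e)$ if $R_e(m_i(e),i+1)$ holds, and $m_{i+1}(e)=i+1$ otherwise. Then $a_i$ is always within $3^{-e}$ of $a_{m_i(e)}$. Let $h(i)$ be the least $e<i$ with $m_{i+1}(e)\neq m_i(e)$, or $h(i)=i$ if there is none.

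Once the sequence has diameter at most $3^{-n}$, each $m_i(e)$ with $e<n$ changes at most once more. So $h$ is a gauge. If $h(x,y)=e+1$, we get $m_x(e)=m_y(e)$ and hence $d(a_x,a_y)\leq6\cdot d_h(x,y)$. Thus a set with bounded $\var_h$ yields a subsequence of bounded variation.
\end{proof}

\begin{proposition}[$\rca$]\label{prop:sti-bv}
The principle $\sti$ entails $\bv$.
\end{proposition}
\begin{proof}
Given a gauge $h$, we define finite sequences $\xi_i$ of length $l(i)$. Put $\xi_0=\langle0\rangle$. To form $\xi_{i+1}$, keep the first $h(i)$ entries of $\xi_i$ (or all entries if there are fewer) and append $i+1$. If $w$ occurs in $\xi_j$, then $\xi_w$ is an initial segment of $\xi_i$ for $w\leq i\leq j$, and we have $h(i)\geq l(w)$ for $w\leq i<j$. Let $\gamma=(\mathbb N,\prec)$ be the Kleene-Brouwer order on the $\xi_i$. For $i<j$, this means that we have $j\prec i$ if $i$ occurs in $\xi_j$ and $i\prec j$ otherwise.

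Call $i$ permanent if $h(j)\geq l(i)$ holds for all $j\geq i$. Suppose that no $i>i_0$ is permanent, and let $n$ be the least value of $l(i)$ for $i>i_0$. Each $i>i_0$ with $l(i)=n$ admits a $j\geq i$ with $h(j)<n$, which forces $l(j+1)=n$. So $h(j)<n$ holds infinitely often, which is absurd. The permanent numbers thus form a non-empty $\Pi^0_1$-class without $\prec$-minimal element. By $\sti$ we get a sequence $y_0>y_1>\ldots$ in $2^\gamma$.

We view each $y_n$ as the finite set of its exponents. By passing to a subsequence, we may assume that the numbers $x_n=\max_{\mathbb N}y_n$ increase strictly. Let $w_n$ be the $\prec$-largest element on which $y_n$ and $y_{n+1}$ differ, so that we have $w_n\in y_n\setminus y_{n+1}$. They also differ on $x_{n+1}$, which yields $x_{n+1}\prec w_n$. In view of $w_n\leq x_n<x_{n+1}$, it follows that $w_n$ occurs in both $\xi_{x_{n+1}}$ and $\xi_{x_n}$, and that we have $h(x_n,x_{n+1})\geq l(w_n)$. Now consider
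\begin{equation*}
r_n=\sum\{3^{-l(w)}\mid w\in y_n\text{ occurs in }\xi_{x_n}\}\in[0,1/2].
\end{equation*}
The entries before $w_n$ are the same in $\xi_{x_n}$ and $\xi_{x_{n+1}}$. They lie $\prec$-above $w_n$ and hence contribute equally to $r_n$ and $r_{n+1}$. The entry $w_n$ contributes to $r_n$ only. Later entries contribute less than $3^{-l(w_n)}/2$ to $r_{n+1}$. This yields
\begin{equation*}
r_n-r_{n+1}\geq3^{-l(w_n)}/2\geq d_h(x_n,x_{n+1})/2.
\end{equation*}
We thus get $\var_h(\{x_0,x_1,\ldots\})\leq1$.
\end{proof}

\begin{proposition}[$\rca+\isig_2$]\label{prop:bv-dil}
The principle $\bv$ entails $\dil(D_{\mathbb Q})$.
\end{proposition}
\begin{proof}
Assume that $\alpha$ is a well order and that $t_0>t_1>\ldots$ descends in $D_{\mathbb Q}(\alpha)$. By $\Sigma^0_2$-induction on $n$, the restriction of $t_i$ to $\{q_0,\ldots,q_{n-1}\}$ is eventually defined and constant. Indeed, once this holds for $n$, the values $t_i(q_n)$ must be defined and non-increasing.

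Consider the grids $G_e=\{k/3^e\mid0\leq k\leq3^e\}$. We may assume that all $t_i$ are defined and agree on $G_0$. Let $h(i)$ be the largest $e\leq i$ such that $t_i$ and $t_{i+1}$ are defined and agree on $G_e$. As $h$ is a gauge, we find $x_0<x_1<\ldots$ with $\sum_n3^{-e(n)}\leq1/2$ for $e(n)=h(x_n,x_{n+1})$.

Put $z_0=1$, and let $z_{n+1}$ be the largest element of $G_{e(n+1)}$ below $z_n$. We have $z_n-z_{n+1}\leq3^{-e(n+1)}$, so that $z_n\geq1/2$ holds throughout and the recursion never stops. Since $t_{x_n}$ and $t_{x_{n+1}}$ agree on $G_{e(n)}$, we get
\begin{equation*}
t_{x_{n+1}}(z_{n+1})<t_{x_{n+1}}(z_n)=t_{x_n}(z_n).
\end{equation*}
This contradicts the assumption on $\alpha$.
\end{proof}

The next result shows that $\bv$ has low solutions.

\begin{proposition}[$\rca$]\label{prop:low}
Assume that $Z'$ exists and that $h\leq_TZ$ is a gauge. Then there is an infinite $X$ with $\var_h(X)\leq2$ such that $(Z\oplus X)'$ exists and is computable from $Z'$.
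\end{proposition}
\begin{proof}
Let $\tau(x)$ be the maximum of $3^{-h(i)}$ for $i\geq x$. This function is computable from $Z'$ and tends to zero. It satisfies $d_h(x,y)\leq\tau(x)$ for $x<y$. A condition consists of a finite set $F\neq\emptyset$ and a rational $r$ with
\begin{equation*}
\delta:=r-\var_h(F)-\tau(\max F)>0.
\end{equation*}
We start with $(\{0\},2)$. At stage $j$, we are given $(F,r)$ and pick a $y>\max F$ with $\tau(y)<\delta/2$. Then $F^+=F\cup\{y\}$ has variation at most $r-\delta$. We ask $Z'$ whether $F^+$ has a finite end extension $F^*$ with $\var_h(F^*)\leq r-\delta/2$ such that the $j$-th programme halts with oracle $Z\oplus F^*$ and use at most $\max F^*$. If so, the next condition is $(F^*,r)$. If not, it is $(F^+,r-\delta/2)$.

Let $X$ be the union of the finite sets. Its variation is bounded by each $r$ that occurs in the construction. So the $j$-th programme halts with oracle $Z\oplus X$ precisely if the answer at stage $j$ was positive.
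\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
By Lemma~\ref{lem:quoted}(b) and Proposition~\ref{prop:sti-bv}, (i) implies~(ii). Proposition~\ref{prop:bv-dil} leads on to~(iii), and hence to~(iv). The predilator $D_L$ has a single constructor $\sigma_n$ of each arity $n$, and its definition shows $p(\sigma_n,\sigma_{n+1})=n$. So it has a ray (with limit $L$), and (iv) implies~(v). Theorem~\ref{thm:dichot} closes the cycle.

For conservativity, assume that $\rca+\isig_2+\exists Z\,\theta(Z)$ is consistent, and take $\mathcal P$ and $Z$ from Lemma~\ref{lem:transfer}. By iterating Proposition~\ref{prop:low}, we build a chain $Z=Z_0\leq_TZ_1\leq_T\ldots$ of sets with jumps in $\mathcal P$ such that each gauge in the generated Turing ideal is dealt with. This ideal satisfies $\rca+\isig_2+\bv+\theta(Z)$. Over the standard numbers and with $Z=\emptyset$, the same construction yields an $\omega$-model of low sets.
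\end{proof}

A linear order is scattered if $\mathbb Q$ does not embed into it. Part~(c) of the following trichotomy applies in particular to $D_L$ with $L$ scattered and ill-founded. It thus removes the restriction to finite Hausdorff ranks from \cite[Corollary~3.13]{freund-zoo}.

\begin{theorem}\label{thm:trichot}
For any dilator $D$, we have the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $D$ has no ray, it is a dilator in each $\omega$-model of $\rca$ that contains it.
\item If $D$ has a ray but none with a scattered limit, then we have
\begin{equation*}
\rca\vDash_\omega\dil(D)\to\sti\qquad\text{and}\qquad\rca\nvDash_\omega\dil(D)\to\aca.
\end{equation*}
\item If some ray of $D$ has a scattered limit, then $\rca\vDash_\omega\dil(D)\to\aca$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~(a) and the first claim in~(b) follow from Theorem~\ref{thm:dichot}.

For the second claim in~(b), assume $C\nleq_TZ$ and let $\alpha\leq_TZ$ be a linear order with a suborder $Q\cong\mathbb Q$ (of any complexity). We construct a descending sequence $G$ in $\alpha$ with $C\nleq_TZ\oplus G$. A condition consists of a finite descending sequence $\rho$ and a $y\in Q$ such that some $y'\in Q$ lies above $y$ and below all entries of $\rho$. It commits us to keep all future entries above $y$. We can always lengthen $\rho$ by $y'$.

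Given a functional $\Phi$, pick $y''\in Q$ between $y$ and $y'$. The descending extensions of $\rho$ with all entries above $y''$ form a $Z$-computable set. If two of them lead to conflicting outputs of $\Phi$, then one of them, say $\rho'$, leads to an output that disagrees with $C$, and we pass to $(\rho',y)$. Otherwise we pass to $(\rho,y'')$, which ensures that $\Phi^{Z\oplus G}$ is partial or $Z$-computable. This completes the construction of $G$.

By iteration, any $Z\geq_TD$ lies in an $\omega$-model $\mathcal M\vDash\rca$ with $Z'\notin\mathcal M$ in which each non-scattered order is ill-founded. If $D$ failed to be a dilator in $\mathcal M$, then Lemma~\ref{lem:ray} would embed the limit of a ray into an order that is well-founded in $\mathcal M$. This limit would be scattered, against the assumption.

To prove~(c), consider an ordinal $\delta$ and a linear order $K$. Let $\Lambda_\delta(K)$ be the lexicographic order on the finite sequences $\langle z_0,\xi_0,\ldots,z_{m-1},\xi_{m-1}\rangle$ with $z_i\in K$ and $\delta>\xi_0>\ldots>\xi_{m-1}$. By Hausdorff's theorem (see \cite[Chapter~5]{rosenstein}), the countable scattered orders are generated from the empty order and the singletons by sums along $\mathbb Z$. If $E_z$ embeds $L_z$ into $\Lambda_{\delta_z}(\mathbb Z)$ and all $\delta_z$ lie below $\delta$, then the maps $x\mapsto\langle z,\delta_z\rangle^\frown E_z(x)$ combine into an embedding of $\sum_zL_z$ into $\Lambda_\delta(\mathbb Z)$. So the scattered limit $L$ of our ray embeds into $\Lambda_\delta(\mathbb Z)$ for some countable $\delta$.

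Let $\mathcal M\vDash\rca$ be an $\omega$-model that contains $D$, the ray, a presentation of $\delta$ and this embedding. Assume that $\aca$ fails in $\mathcal M$. By \cite{girard87,hirst94}, the model has a well order $\gamma$ with a descending sequence in $2^\gamma$. The exponents of this sequence converge to a descending $\Delta^0_2$-sequence in $\gamma$. So $\mathbb Z$ has a $\Delta^0_2$-embedding into $K=\gamma+\omega$, and $L$ has a $\Delta^0_2$-embedding into $\Lambda_\delta(K)$.

The order $\Lambda_\delta(K)$ is well-founded in $\mathcal M$. Indeed, along a descending sequence from $\mathcal M$, the entries would become defined and constant one after the other, which would yield an actual descending sequence in $\delta$. By Proposition~\ref{prop:key}, we conclude that $D$ is no dilator in $\mathcal M$.
\end{proof}

\section{On Ramsey's theorem for pairs}\label{sect:pairs}

To prove Theorem~\ref{thm:main}, we show that $\rt^2_2$ can be satisfied while $\bv$ remains false. Given a gauge $h$, we call the closed $d_h$-balls of radius $3^{-e}$ the \emph{$e$-balls}. They partition $\mathbb N$ into finitely many intervals, with a cut after each $i$ that satisfies $h(i)<e$. Put $b_0(e)=e+1$ and $b_{k+1}(e)=2^{b_k(e)}$.

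\begin{definition}
A set is \emph{$k$-slim} if, for each $e$, it meets at most $b_k(e)$ of the $e$-balls. It is \emph{slim} if it is $k$-slim for some $k$. A set $Z$ is \emph{good} if it computes $h$, its jump exists, and no infinite $Z$-computable set is slim.
\end{definition}

For finite sets, being $k$-slim is decidable from $h$. A set $X$ with $\var_h(X)\leq1$ meets at most $3^e+1$ of the $e$-balls and is thus slim. So $\bv$ fails in any Turing ideal that is generated by a chain of good sets.

\begin{lemma}[$\rca$]\label{lem:start}
If $Z'$ exists, there is a gauge for which $Z$ is good.
\end{lemma}
\begin{proof}
For $e=\langle j,k\rangle$, call $i=\langle e,s\rangle$ an $e$-action if there are fewer than $b_k(e+1)$ earlier $e$-actions and the $j$-th $Z$-c.e.\ set enumerates, within $s$ steps, some $x\leq i$ that lies above all earlier $e$-actions. Put $h(i)=e$ if $i$ is an $e$-action, and $h(i)=i$ if $i$ is no action. Then $h\leq_TZ$ is a gauge. If the $j$-th set is infinite, there are $b_k(e+1)$ many $e$-actions. They separate $b_k(e+1)+1$ elements of this set, which thus lie in distinct $(e+1)$-balls. So the set is not $k$-slim.
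\end{proof}

From now on, $h$ is fixed. Goodness will be used in the following form.

\begin{lemma}[$\rca$]\label{lem:separate}
Let $Z$ be good, let $t_0<t_1<\ldots$ be $Z$-computable, and let $K:\mathbb N\to\mathbb N$ be bounded by some $b_k$. Then there are a number $e$ and a set $J$ of $K(e)$ indices such that $t_j\geq K(e)$ holds for $j\in J$ and no $e$-ball meets two of the intervals $[t_j,t_{j+1})$ with $j\in J$.
\end{lemma}
\begin{proof}
We have $3b_k\leq b_{k+2}$, and the set of all $t_j$ is not slim. So we find an $e$ and indices $j(0)<\ldots<j(3K)$, with $K=K(e)$, such that the $t_{j(a)}$ lie in distinct $e$-balls. Take $J=\{j(K+2a)\mid a<K\}$.
\end{proof}

A \emph{rule} is a set $\Gamma$ of non-empty finite sets. We say that $\Gamma$ \emph{marks} the elements of
\begin{equation*}
\Gamma(G)=\{x\in G\mid G\cap[0,x]\in\Gamma\}.
\end{equation*}
The rule is $k$-slim if $\Gamma(G)$ is $k$-slim for every $G$. The next lemma reduces both jump control and the avoidance of slim sets to a single type of requirement.

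\begin{lemma}[$\rca$]\label{lem:rules}
For $Z\geq_Th$, there is a uniformly $Z$-computable sequence of $r$-slim rules $\Gamma_r$ with the following property: if $G$ is infinite and some function $f$ satisfies $\Gamma_r(G)\subseteq[0,f(r))$ for all $r$, then $Z\oplus G$ is good.
\end{lemma}
\begin{proof}
Let $\Gamma_{2j}$ mark the first $x\in G$ such that the $j$-th programme halts within $x$ steps with oracle $Z\oplus(G\cap[0,x])$. The jump of $Z\oplus G$ can then be computed with the help of $f$.

For $r=2\langle j,k\rangle+1$, the rule $\Gamma_r$ runs through $G$ in increasing order. It marks $x$ if two conditions are met. First, the $j$-th programme with oracle $Z\oplus(G\cap[0,x])$ enumerates, within $x$ steps, some $y\leq x$ above all earlier marks. Secondly, the set of marks remains $k$-slim.

Assume that the $j$-th $(Z\oplus G)$-c.e.\ set $Y$ is infinite and $k$-slim, and consider $r=2\langle j,k+1\rangle+1$. Numbers that pass the first test interleave with elements of $Y$. So they meet at most $2b_k(e)\leq b_{k+1}(e)$ of the $e$-balls, and the second condition is automatic. But then $\Gamma_r(G)$ is infinite.
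\end{proof}

\begin{lemma}[$\wkl$]\label{lem:wkl}
If $Z$ is good, each infinite binary tree $T\leq_TZ$ has a path $P$ such that $Z\oplus P$ is good.
\end{lemma}
\begin{proof}
We identify a path or string $P$ with the set of numbers $2i+P(i)$. Put $T_0=T$. Given an infinite $Z$-computable tree $T_r$, we claim that
\begin{equation*}
T_{r+1}=\{\tau\in T_r\mid\Gamma_r(\tau)\subseteq[0,f(r))\}
\end{equation*}
is infinite for a suitable $f(r)$. Otherwise, $Z$ computes $t_0<t_1<\ldots$ such that, for each $j$, all sufficiently long $\tau\in T_r$ have a mark in $[t_j,t_{j+1})$. By Lemma~\ref{lem:separate} with $K=b_r+1$, some $\Gamma_r(\tau)$ is not $r$-slim, which is a contradiction.

We can find $f(r)$ with the help of $Z'$, so $f$ exists. The strings $\tau$ with $\tau\in T_{|\tau|}$ form an infinite tree. Lemma~\ref{lem:rules} applies to any of its paths.
\end{proof}

The following is the central result of this section.

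\begin{proposition}[$\wkl$]\label{prop:ramsey}
Let $Z$ be good and let $c:[\mathbb N]^2\to\ell$ be $Z$-computable, where $\ell\geq2$. If $\ell>2$, assume $\bsig_2$. Then there is an infinite homogeneous set $G$ such that $Z\oplus G$ is good.
\end{proposition}
\begin{proof}
There is an infinite $Z$-computable binary tree whose paths code $\omega$-models of $\wkl$ that contain $Z$ (see \cite[Section~VIII.2]{simpson09} or \cite[Section~2]{ikari-yokoyama}). By the previous lemma, we get a good $W\geq_TZ$ that computes an enumeration $R_0,R_1,\ldots$ of such a model $\mathcal W$.

For a binary string $\tau$, let $R_\tau$ consist of all $y\geq|\tau|$ such that $y\in R_m$ is equivalent to $\tau(m)=1$ for $m<|\tau|$. The strings with $R_\tau\neq\emptyset$ form an infinite $W'$-computable tree. Take a path $U$ and put $X_n=R_{U\restriction n}$. The sets $X_0\supseteq X_1\supseteq\ldots$ are infinite and lie in $\mathcal W$. Any function in $\mathcal W$ with bounded range is constant on some $X_n$, since $W'$ can find the indices of its fibres. In particular, $c(x,\cdot)$ has a constant value $\chi(x)$ on some $X_n$. The function $\chi$ is computable from $W'\oplus U$.

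A \emph{condition} is a tuple $(F_0,\ldots,F_{\ell-1},n)$ with $F_i\subseteq[0,n)$ such that $F_i\cup\{y\}$ is $i$-homogeneous (i.\,e., all its pairs have colour $i$) for each $y\in X_n$. An extension is a condition with $n'\geq n$ and $F_i\subseteq F_i'\subseteq F_i\cup X_n$. A condition \emph{settles} a rule $\Gamma$ on side $i$ if $\Gamma(F_i\cup\rho)=\Gamma(F_i)$ holds for all finite $\rho\subseteq X_n$ such that $F_i\cup\rho$ is $i$-homogeneous. For $Z$-computable rules, all these notions can be decided by $W'\oplus U$.

\begin{claim}
Consider a condition $(F_0,\ldots,F_{\ell-1},n)$ and a set $C\subseteq\ell$ with $\chi(x)\in C$ for all $x\in X_n$. Let $\Delta_i$ for $i\in C$ be uniformly $Z$-computable $k$-slim rules. Then some extension settles $\Delta_i$ on side $i$, for some $i\in C$.
\end{claim}

Assume that the claim fails. For $t\geq n$ and $\psi:X_n\cap[0,t)\to C$, call $(i,\rho)$ \emph{$\psi$-admissible} if we have $i\in C$ and $\rho\subseteq\psi^{-1}(i)$ and the set $F_i\cup\rho$ is $i$-homogeneous. Call a finite set $B\subseteq X_n\setminus[0,t)$ \emph{$\psi$-rich} if each $\psi$-admissible $(i,\rho)$ admits a $\rho'\subseteq B$ such that $F_i\cup\rho\cup\rho'$ is $i$-homogeneous and $\Delta_i(F_i\cup\rho\cup\rho')$ meets $\rho'$. We show that each $t\geq n$ admits $\psi$ and $t'>t$ with the following property:
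\begin{equation}\label{eq:rich}
\text{each colouring of $[t,t')$ with $\ell^t$ colours is constant on a $\psi$-rich set.}
\end{equation}
Let $\psi$ be the restriction of $\chi$. If no $t'$ works, then weak K\H{o}nig's lemma in $\mathcal W$ yields a colouring $P\in\mathcal W$ of $[t,\infty)$ with $\ell^t$ colours that is constant on no $\psi$-rich set. Choose $m\geq t$ such that $P$ and all $c(x,\cdot)$ with $x<t$ are constant on $X_m$. For any $\psi$-admissible $(i,\rho)$, we obtain an extension when we replace $F_i$ by $F_i\cup\rho$ and $n$ by $m$. This extension does not settle $\Delta_i$, which yields a suitable $\rho'\subseteq X_m$. The union of these finitely many $\rho'$ is a $\psi$-rich set on which $P$ is constant, a contradiction.

Property~\eqref{eq:rich} can be decided by $W$. So $W$ computes numbers $n=t_0<t_1<\ldots$ and functions $\psi_j$ such that \eqref{eq:rich} holds for $t_j,t_{j+1}$ and $\psi_j$. The $\psi_j$ need not agree with $\chi$ or with each other. Apply Lemma~\ref{lem:separate} to $W$ and
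\begin{equation*}
K(e)=\ell^{\,\ell\cdot(b_k(e)+1)},
\end{equation*}
in order to get $e$ and $J$. For $j\in J$, colour each $y\in X_n\cap[t_j,t_{j+1})$ by the tuple of values $\psi_{j'}(y)$ with $j<j'\in J$. This uses at most $\ell^{K(e)}\leq\ell^{t_j}$ colours. By~\eqref{eq:rich}, we find a $\psi_j$-rich set $B_j\subseteq[t_j,t_{j+1})$ on which each of these $\psi_{j'}$ has a constant value $d(j,j')\in C$.

The finite Ramsey theorem yields $j(0)<\ldots<j(b)$ in $J$, with $b=b_k(e)$, on which $d$ has a constant value $i$. We recursively pick $\rho_a\subseteq B_{j(a)}$ such that $F_i\cup\rho_0\cup\ldots\cup\rho_a$ is $i$-homogeneous and has a $\Delta_i$-mark in $\rho_a$. This is possible because $(i,\rho_0\cup\ldots\cup\rho_{a-1})$ is $\psi_{j(a)}$-admissible. In the end, $\Delta_i$ marks elements of $b+1$ distinct $e$-balls. This contradicts the fact that it is $k$-slim, and the claim is proved.

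Each side $i<\ell$ now works through the following list of tasks: enlarge $F_i$, settle $\Gamma_0$, enlarge $F_i$, settle $\Gamma_1$, and so on. Any condition has an extension that completes the current task of some side. Indeed, if side $i$ wants to enlarge $F_i$ and there is an $x\in X_n$ with $\chi(x)=i$, we can add $x$ and increase $n$. If this applies to no side, we use the claim, where $C$ is the set of sides that want to settle a rule.

Starting with $(\emptyset,\ldots,\emptyset,0)$, we thus obtain a sequence of conditions by a search that is computable in $W'\oplus U$. By the infinite pigeonhole principle for $\ell$ colours, some side $i$ completes all its tasks. The union $G$ of its sets $F_i$ is infinite and homogeneous. When $\Gamma_r$ is settled on side $i$ by a condition with last component $n$, we have $\Gamma_r(G)\subseteq[0,n)$. So $Z\oplus G$ is good by Lemma~\ref{lem:rules}.
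\end{proof}

\begin{theorem}\label{thm:not-sti}
Let $\mathsf I$ be $\isig_n$ with $n\geq2$, or $\bsig_n$ with $n\geq3$, or $\mathsf{PA}$. Then $\wkl+\rt^2_2+\mathsf I+\neg\sti$ is $\Pi^1_1$-conservative over $\rca+\mathsf I$. If $\mathsf I$ entails $\bsig_3$, the same holds with $\rt^2_{<\infty}$ in place of $\rt^2_2$.
\end{theorem}
\begin{proof}
Assume that $\rca+\mathsf I+\exists Z\,\theta(Z)$ is consistent, where $\theta$ is arithmetical. Take $\mathcal P$ and $Z$ from Lemma~\ref{lem:transfer}. If $\mathsf I$ entails $\bsig_3$, then $\mathcal P$ satisfies $\bsig_2$. Choose $h$ by Lemma~\ref{lem:start}. Using Lemma~\ref{lem:wkl} and Proposition~\ref{prop:ramsey} in $\mathcal P$, we build a chain $Z=Z_0\leq_TZ_1\leq_T\ldots$ of good sets such that each tree and each colouring in the generated ideal has a solution in it. This ideal satisfies $\wkl+\mathsf I+\theta(Z)$ and the relevant version of Ramsey's theorem. It refutes $\bv$ and hence $\sti$.
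\end{proof}

We can now derive our main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First assume that $\mathsf I$ entails $\isig_2$, and that $\wkl+\rt^2_2+\mathsf I$ proves $\forall D\,(\psi(D)\to\dil(D))$. By Theorem~\ref{thm:dichot}, the extension of this theory by $\neg\sti$ proves that each $D$ with $\psi(D)$ is a tame predilator. This is a $\Pi^1_1$-statement, so $\rca+\mathsf I$ proves it by Theorem~\ref{thm:not-sti}. We conclude by the first part of Theorem~\ref{thm:dichot}. The same argument applies to $\rt^2_{<\infty}$ and to predilators that are given by a programme.

In the remaining cases, $\mathsf I$ follows from $\bsig_2$ and hence from $\rt^2_2$. So assume $\wkl+\rt^2_2\vdash\dil(D)$. This theory is conservative over $\rca$ for sentences $\forall X\,\varphi$ with $\varphi\in\Pi^0_3$, by~\cite{patey-yokoyama}. Hence $\rca$ proves that $D$ is a predilator with~(T1).

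A constructor of arity $c$ yields an embedding of $\omega^c$ into $D(\omega^2)$, as in the proof of Theorem~\ref{thm:dichot}. If $\omega^c$ is well-founded, the $c$-th function $F_c$ of the fast-growing hierarchy is total. So $\rca$ proves the $\Pi^0_2$-statement that $F_c$ is total whenever $c$ is the arity of a constructor. By Parsons' theorem (see~\cite{hajek-pudlak}), there is a standard $k$ for which $\rca$ proves that any such $c$ satisfies $F_c(x)\leq F_k(x)$ for all large $x$. It thus proves that all arities are at most $k$. This makes (T2) and~(T3) trivial, and Theorem~\ref{thm:dichot} yields $\rca\vdash\dil(D)$.
\end{proof}

\section{On thin set theorems}\label{sect:thin}

In this section, we prove Theorem~\ref{thm:threshold}. A composition of $m$ is a tuple $(m_1,\ldots,m_r)$ of positive integers with sum $m$. For $m\geq2$, the number $s_m$ is the sum of the products $s_{m_1}\cdots s_{m_r}$ over all compositions with $r\geq2$. Let $S_m$ be the same sum over all compositions of $m\geq1$. The generating functions satisfy $s=x+s^2/(1-s)$ and $S=s/(1-s)$. They yield $S/(1-S)=s/x-1$, which means
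\begin{equation}\label{eq:schroeder}
\sum_{m_1+\ldots+m_r=n}S_{m_1}\cdots S_{m_r}=s_{n+1}.
\end{equation}

We begin with the lower bound, which shows where the plane trees come from.

\begin{proposition}\label{prop:lower}
For $1\leq\ell<s_n$ we have $\rca+\rt^n_{\ell+1,\ell}\vdash\bv$.
\end{proposition}
\begin{proof}
Assume that $h$ is a gauge for which no infinite set has bounded variation. In this proof, balls refer to the gauge $g=\lfloor h/n\rfloor$. We assign a plane tree, called its \emph{shape}, to each non-empty finite set $F$. The shape of a singleton is a leaf. Otherwise, put $e=g(\min F,\max F)$. The $(e+1)$-balls cut $F$ into pieces $F_1<\ldots<F_r$ with $r\geq2$, and the shape of $F$ is a root whose subtrees are the shapes of the $F_a$. There are $s_n$ shapes with $n$ leaves. To refute $\rt^n_{\ell+1,\ell}$, it suffices to show that each infinite set $X$ has subsets of all these shapes.

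A \emph{fan} of level $e$ is a set that lies in one $e$-ball and meets each $(e+1)$-ball at most once. Any infinite $X$ contains a fan with $n+2$ elements. Otherwise it meets at most $(n+1)^e$ of the $e$-balls, by induction on $e$. Then fewer than $(n+1)^{e+1}$ consecutive pairs $x<y$ from $X$ satisfy $g(x,y)=e$. So $\var_h(X)$ is bounded by the convergent series $\sum_e(n+1)^{e+1}3^{-ne}$, against our assumption.

We now use external induction on shapes with at most $n$ leaves. Consider a shape with subtrees $T_1,\ldots,T_r$. By the induction hypothesis for the tails of $X$, we find finite subsets $B_0<B_1<\ldots$ of $X$ with at least two elements, each of which has subsets of all shapes $T_a$. As $g$ is a gauge, we can ensure that $e_j=g(\min B_j,\max B_j)$ increases strictly.

Pick $j(0)<\ldots<j(n+1)$ such that the minima of the $B_{j(a)}$ form a fan, say of level $e$. We get $e_{j(0)}\geq e$ and hence $e_{j(a)}>e$ for $a\geq1$. So $B_{j(1)},\ldots,B_{j(r)}$ lie in distinct $(e+1)$-balls within one $e$-ball. If we choose a set of shape $T_a$ in each $B_{j(a)}$, the union has the required shape.
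\end{proof}

For the upper bound, we work over the standard numbers with a fixed gauge $h$. All colourings have finite range.

\begin{proposition}\label{prop:upper}
The following holds for each $n\geq1$ and every good set $Z$:
\begin{enumerate}[leftmargin=3em]
\item[$(\mathrm Q_n)$] Any $Z$-computable colouring of $[\mathbb N]^n$ takes at most $s_n$ values on $[H]^n$, for some infinite $H$ such that $Z\oplus H$ is good.
\item[$(\mathrm P_n)$] Any colouring of $[\mathbb N]^n$, of arbitrary complexity, takes at most $s_{n+1}$ values on $[H]^n$, for some infinite $H$ such that $Z\oplus H$ is good.
\end{enumerate}
\end{proposition}
\begin{proof}
Both statements can be applied inside any infinite $Z$-computable set, via its enumeration. Statement $(\mathrm Q_1)$ is trivial.

To derive $(\mathrm Q_{n+1})$ from $(\mathrm P_n)$, consider a $Z$-computable colouring $c$ of $[\mathbb N]^{n+1}$. Recall that $\rt^2_2$ entails the cohesive principle in $\omega$-models~\cite{CJS}. By iterating Proposition~\ref{prop:ramsey}, we thus find an infinite $Y$ such that $Z\oplus Y$ is good and $\lim_{y\in Y}c(\bar x\cup\{y\})$ exists for each $n$-element set $\bar x$. By $(\mathrm P_n)$, there is an infinite $H\subseteq Y$ such that $Z\oplus Y\oplus H$ is good and the limits on $[H]^n$ lie in a set $V$ of at most $s_{n+1}$ colours. A greedy search in $H$ computes an infinite subset on which $c$ has values in $V$.

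It remains to prove $(\mathrm P_n)$, given $(\mathrm Q_m)$ for $m\leq n$ and $(\mathrm P_m)$ for $m<n$. Let $c$ be a colouring of $[\mathbb N]^n$. A \emph{small} set is one with at least one and at most $n$ elements. For $t\geq n$ and small $\bar y\subseteq[t,\infty)$, let $c_t(\bar y)$ be the function $\bar x\mapsto c(\bar x\cup\bar y)$ on the subsets of $[0,t)$ with $n-|\bar y|$ elements. Note that $c_t(\bar y)$ determines $|\bar y|$, and that it amounts to $c(\bar y)$ when $|\bar y|=n$.

Using Lemma~\ref{lem:wkl} and the induction hypothesis, we build a countable $\omega$-model $\mathcal M\vDash\wkl$ that is generated by a chain of good sets above $Z$, together with infinite sets $X_0\supseteq X_1\supseteq\ldots$ in $\mathcal M$ that satisfy $\min X_k\geq k$ and the following:
\begin{enumerate}[label=(\arabic*)]
\item For $m\leq n$, each colouring of $[\mathbb N]^m$ that lies in $\mathcal M$ takes at most $s_m$ values on some $[X_k]^m$.
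\item For $m<n$ and $t\geq n$, the colouring $c_t$ takes at most $s_{m+1}$ values on some $[X_k]^m$ with $k\geq t$.
\end{enumerate}
A finite set $A$ is \emph{terminal} for a rule $\Gamma$ if there is a $k$ above $A$ such that $\Gamma(A\cup\rho)=\Gamma(A)$ holds for all finite $\rho\subseteq X_k$. For a colouring $g$ of small sets, we call $A$ \emph{$g$-thin} if $g$ takes at most $S_m$ values on $[A]^m$ for each $m\leq n$.

\begin{claim}
Let $\Gamma$ be a $Z$-computable $r$-slim rule, and let $g$ be any colouring of the small sets. Then each $X_k$ has a non-empty $g$-thin subset that is terminal for $\Gamma$.
\end{claim}

If the empty set is terminal, so is any singleton from a sufficiently late $X_{k'}$. We may thus assume, towards a contradiction, that no $g$-thin subset of $X_k$ is terminal. Let $g$ have values below $\ell$, and put
\begin{equation*}
N(t)=(\ell+1)^{t\cdot2^{t+tM}}\qquad\text{with}\qquad M=\textstyle\sum_{m\leq n}m\cdot s_m.
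\end{equation*}
For an $\ell$-colouring $\psi$ of the small subsets of $[0,t)$, call a finite set $B\subseteq X_k\setminus[0,t)$ \emph{$\psi$-rich} if each $\psi$-thin $A\subseteq X_k\cap[0,t)$ admits a $\rho\subseteq B$ such that $\Gamma(A\cup\rho)$ meets $\rho$. Each $t$ admits $\psi$ and $t'>t$ with the following property:
\begin{equation}\label{eq:rich2}
\parbox{0.8\textwidth}{for each $N(t)$-colouring of the small subsets of $[t,t')$, there is a $\psi$-rich $B\subseteq[t,t')$ such that at most $s_m$ colours occur on $[B]^m$, for all $m\leq n$.}
\end{equation}
Indeed, let $\psi$ be the restriction of $g$. If no $t'$ works, then weak K\H{o}nig's lemma yields a colouring in $\mathcal M$ that admits no such $B$ at all. By~(1), it takes at most $s_m$ values on $[X_{k'}]^m$ for all $m\leq n$, for some $k'\geq k,t$. But $X_{k'}$ has a $\psi$-rich subset, because none of the finitely many relevant sets $A$ is terminal.

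As before, a search yields $t_0<t_1<\ldots$ and $\psi_0,\psi_1,\ldots$ in $\mathcal M$ such that \eqref{eq:rich2} holds for $t_j,t_{j+1}$ and $\psi_j$. Let $K(e)$ be large enough for the application of the finite Ramsey theorem below. There we need a homogeneous set of size $b_r(e)+1$, while the exponents and the number of colours do not depend on $e$. So $K$ is bounded by some $b_{r'}$, and Lemma~\ref{lem:separate} yields $e$ and $J$.

We choose sets $B_j\subseteq[t_j,t_{j+1})$ for $j\in J$ by downward recursion, together with at most $s_m$ representatives in $[B_j]^m$ for each $m\leq n$. Let $R$ be the union of the representatives that were chosen for larger indices, so that $|R|\leq K(e)\cdot M$. The \emph{type} of a small set $\bar y\subseteq[t_j,t_{j+1})$ is the partial function
\begin{equation*}
(j',\bar x,\bar z)\mapsto\psi_{j'}(\bar x\cup\bar y\cup\bar z)\qquad\text{for }j<j'\in J,\quad\bar x\subseteq[0,t_j),\quad\bar z\subseteq R.
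\end{equation*}
Due to $K(e)\leq t_j$, there are at most $N(t_j)$ types. By~\eqref{eq:rich2}, we find a $\psi_j$-rich $B_j$ with at most $s_m$ types on $[B_j]^m$. We pick one representative for each $m$ and each type on $[B_j]^m$.

Now consider $j_1<\ldots<j_u<j'$ in $J$ and sets $\bar y_a\in[B_{j_a}]^{m_a}$ with $m_1+\ldots+m_u\leq n$. The value $\psi_{j'}(\bar y_1\cup\ldots\cup\bar y_u)$ does not change when we replace $\bar y_u,\ldots,\bar y_1$ by their representatives, in this order. So for fixed indices and sizes, these values form a set of at most $s_{m_1}\cdots s_{m_u}$ colours. By the finite Ramsey theorem, there are $j(0)<\ldots<j(b)$ in $J$, with $b=b_r(e)$, on which this set of colours depends on $(m_1,\ldots,m_u)$ only. Summing over compositions, we see that $B_{j(0)}\cup\ldots\cup B_{j(a-1)}$ is $\psi_{j(a)}$-thin for each $a\leq b$.

By richness, we can now recursively pick $\rho_a\subseteq B_{j(a)}$ such that $\Gamma(\rho_0\cup\ldots\cup\rho_a)$ meets $\rho_a$. We obtain marks in $b+1$ distinct $e$-balls. This is impossible, and the claim is proved.

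For $m<n$ and $t\geq n$, let $\nu_m(t)$ be the number of values of $c_t$ on $[X_k]^m$ for all sufficiently large $k$. Since $c_{t'}$ determines $c_t$ for $t\leq t'$, the function $\nu_m$ is non-decreasing. It is bounded by~(2). So all $\nu_m$ are constant from some $t^*\geq n$ on. Put $c^*=c_{t^*}$.

For $t\geq t^*$, $m<n$ and large $k$, the colouring $c_t$ refines $c^*$ on $[X_k]^m$ and has the same number of values. Hence $c^*$ determines $c_t$ on this set. Also, $c_t(\bar z)$ determines $c^*(\bar y\cup\bar z)$ for any fixed $\bar y\subseteq[t^*,t)$. So each small $\bar y\subseteq[t^*,\infty)$ admits a number $k(\bar y)$ and a function $F_{\bar y}$ on the finite range of $c^*$ with
\begin{equation}\label{eq:compose}
c^*(\bar y\cup\bar z)=F_{\bar y}(c^*(\bar z))\qquad\text{for non-empty }\bar z\subseteq X_{k(\bar y)}\text{ with }|\bar y\cup\bar z|\leq n.
\end{equation}
We consider the colouring $g(\bar y)=(c^*(\bar y),F_{\bar y})$, extended arbitrarily to all small sets.

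Put $k_0=t^*$. Given $k_j$, let the rule $\Delta_j$ consist of the non-empty finite sets $A\subseteq[k_j,\infty)$ with $F\cup A\in\Gamma_r$ for some $r\leq j$ and $F\subseteq[0,k_j)$, where the $\Gamma_r$ come from Lemma~\ref{lem:rules}. Its marks are covered by $(j+1)\cdot2^{k_j}$ many $j$-slim sets, so $\Delta_j$ is $r'$-slim for some $r'$. The claim yields a non-empty $g$-thin set $A_j\subseteq X_{k_j}$ that is terminal for $\Delta_j$. Choose $k_{j+1}$ so that it witnesses this and exceeds $k(\bar y)$ for all small $\bar y\subseteq A_j$.

There is an infinite set $I$ such that, for each $m\leq n$, the set of $g$-colours on $[A_j]^m$ is the same for all $j\in I$. Put $H=\bigcup_{j\in I}A_j$. For $r\leq j\in I$ we have $\Gamma_r(H)\subseteq[0,k_{j+1})$, because $A_j$ is terminal for $\Delta_j$. So $Z\oplus H$ is good.

Any element of $[H]^n$ has the form $\bar y_1\cup\ldots\cup\bar y_u$, with non-empty parts from sets $A_j$ of increasing index. By~\eqref{eq:compose}, its colour under $c$ is given by
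\begin{equation*}
F_{\bar y_1}\circ\ldots\circ F_{\bar y_{u-1}}(c^*(\bar y_u)),
\end{equation*}
which depends on $g(\bar y_1),\ldots,g(\bar y_u)$ only. Each composition $(m_1,\ldots,m_u)$ of $n$ thus accounts for at most $S_{m_1}\cdots S_{m_u}$ colours. By~\eqref{eq:schroeder}, there are at most $s_{n+1}$ colours in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(a) Given any set $Z$, choose a gauge by Lemma~\ref{lem:start}. By iterating Lemma~\ref{lem:wkl} and the statements $(\mathrm Q_n)$, we find an $\omega$-model of $\mathsf T$ that is generated by a chain of good sets above $Z$. It refutes $\bv$ and hence $\sti$.

Now assume $\mathsf T\vDash_\omega\dil(D)$. If $D$ was not tame, we could let $Z$ compute $D$, the base of the relevant cone and a witness to the failure of tameness. The resulting model would contradict Theorem~\ref{thm:dichot}. So $D$ is tame. As this is a $\Pi^1_1$-property, it holds in every $\omega$-model of $\rca$ that contains $D$. By Theorem~\ref{thm:dichot}, $D$ is a dilator in all these models.

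(b) The first claim follows from Propositions~\ref{prop:lower} and~\ref{prop:bv-dil}. The second follows from part~(a) and Theorem~\ref{thm:equiv}.
\end{proof}

For exponents $n\geq3$, our upper bound is established for $\omega$-models only. We also do not know whether it extends to some other principles from the zoo.

\begin{question}
(a) Is $\wkl+\rt^n_{<\infty,s_n}+\mathsf{PA}$ conservative over $\rca+\mathsf{PA}$ for statements $\dil(D)$ when $n\geq3$?

(b) Does $\bv$ follow from the free set theorem or from the rainbow Ramsey theorem, for some exponent?
\end{question}

\end{document}
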